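\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bk}{\mathbf k}
\newcommand{\bJ}{\mathbf J}
\newcommand{\ee}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
\title[Global solutions for 1D cubic defocusing flows]{Global solutions for 1D cubic defocusing flows with general dispersion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru showed that a defocusing cubic equation on the line, with a convex dispersion relation, has global solutions obeying $L^6$ and bilinear $L^2$ bounds once the data is small in the critical Sobolev space. We give a short, self-contained proof. The point is to choose the symbol of the interaction Morawetz functional so that the leading term in its derivative is an exact square.

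We also settle the endpoints of the parameter range, which the original argument does not reach. The theorem holds at all of them but one, where it is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On the line, dispersion is too weak to make a cubic nonlinearity perturbative over long times. For localized data this leads to modified scattering, see e.g.\ \cite{HN}. For data with no localization, Ifrim and Tataru made the following prediction.

\begin{conjecture}
In one space dimension, small data for a defocusing cubic dispersive equation generate solutions which exist for all time and disperse.
\end{conjecture}

They confirmed it for Schr\"odinger flows in \cite{IT1,IT3}, and for general dispersion relations in \cite{IT4}. Later work treats NLS in negative Sobolev spaces \cite{IMT} and gravity waves in higher dimension \cite{IPT}. To our knowledge, \cite{IT4} still contains the only proof of its main theorem. Our aim is to give a simpler one.

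\subsection{The cubic flow}
We consider
\begin{equation}\label{eq}
Lu:=(i\partial_t-A(D))u=C(u,\bar u,u),\qquad u:\R\times\R\to\mathbb C,
\end{equation}
where $A$ has a real symbol $a$ and $C$ is a trilinear form with symbol $c$. We assume:
\begin{itemize}
\item[\bf(A)] $a''\approx\la\xi\ra^\gamma$, with the symbol bounds $|\partial^ja''|\lesssim_j\la\xi\ra^{\gamma-j}$.
\item[\bf(H1)] $|\partial^\alpha c(\xi_1,\xi_2,\xi_3)|\lesssim_\alpha\prod\la\xi_j\ra^{\delta-\alpha_j}$.
\item[\bf(H2)] $c(\xi,\xi,\xi)$ is real and $\gtrsim\la\xi\ra^{3\delta}$.
\end{itemize}
Put $\beta=\gamma+1$. The critical exponent is $s_c=(3\delta-\beta)/2$, and the range of parameters in \cite{IT4} is
\begin{equation}\label{range}
\beta/3\le\delta<\beta\quad\text{if }\beta>0,\qquad\qquad 2\beta/3\le\delta\le0\quad\text{if }\beta<0.
\end{equation}

\subsection{The main result}
Let $T$ and $\Pi$ be the low-high and high-high paraproducts, and let $u^{x_0}=u(t,x+x_0)$.

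\begin{theorem}\label{t:main}
Assume (A), (H1), (H2), \eqref{range} and $(\gamma,\delta)\ne(-2,0)$. Let $s\ge s_c+\frac14\max\{\gamma+2,0\}$, with $s>s_c$ if $(\gamma,\delta)=(-2,-\frac23)$. If $u(0)\in H^s$ and $\|u(0)\|_{H^{s_c}}\le\epsilon\ll1$, then \eqref{eq} has a unique global solution, and
\begin{gather}
\|u\|_{L^\infty H^{s_c}}\lesssim\epsilon,\qquad\|u\|_{L^\infty H^s}\lesssim\|u(0)\|_{H^s},\label{m1}\\
\|\la D\ra^{s_c+\gamma/6}u\|_{L^6_{t,x}}\lesssim\epsilon^{2/3},\label{m2}\\
\|T_{\la D\ra^{s_c+\sigma}u}\bar u^{x_0}\|_{L^2_tH^{s_c-\sigma+\beta/2}}\lesssim\epsilon^2,\qquad\sigma>\min\{0,\beta/2\},\label{m3}\\
\|\partial_x\Pi(\la D\ra^{s_c+\sigma}u,\la D\ra^{s_c+\sigma}\bar u^{x_0})\|_{L^2_{t,x}}\lesssim\epsilon^2,\qquad\sigma=(\gamma-1)/4,\label{m4}
\end{gather}
uniformly in $x_0$.
\end{theorem}

The uniqueness class is described in Section~\ref{s:local}. The one excluded pair cannot be restored.

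\begin{theorem}\label{t:false}
For $(\gamma,\delta)=(-2,0)$ there are real symbols $a,c$ satisfying (A), (H1), (H2) for which the first bound in \eqref{m1} fails, however small $\epsilon$ is.
\end{theorem}

\begin{remark}
On the statement: Theorem~\ref{t:main} is \cite[Theorem 2]{IT4} with the standing assumptions of that paper written out, namely symbol regularity of $a$, the conservative and defocusing conditions, and $s\ge s_c$. As in \cite{IMT}, we need no condition on $\nabla c$. The exponent in \eqref{m3} is printed in \cite{IT4} with $-\beta/2$. That version is weaker than ours if $\beta>0$, and fails already for free waves if $\beta<0$. Our sign is the one given by the dyadic bounds in \cite[Theorem 3]{IT4}.
\end{remark}

\begin{remark}
On the endpoints: the summations in \cite[Lemma 8.3]{IT4} require strict inequalities in \eqref{range}, and for $\gamma=0$ the result is quoted in this form in \cite{IMT}. Sections \ref{s:not}--\ref{s:bounds} below replace the whole argument of \cite{IT4}, local theory included. Section~\ref{s:end} is needed only for the endpoints.
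\end{remark}

The framework is due to Ifrim and Tataru \cite{IT1,IT3,IT4}. It consists of density-flux identities with quartic corrections, interaction Morawetz functionals (going back to \cite{CKSTT,PV}) whose sextic part yields the $L^6$ norm, and a bootstrap with Tao's frequency envelopes \cite{T1}. We simplify it in two ways.

\smallskip
\emph{1. One density-flux identity.} We prove it for an arbitrary bilinear symbol, by a single use of Taylor's formula. Mass, momentum, reverse momentum and their relative versions need not be distinguished.

\smallskip
\emph{2. Exact squares.} Superposing these identities, we may put any smooth symbol in the Morawetz functional. In particular we may divide by the elliptic factor which obstructs positivity. The normal form correction of the functional in \cite{IT4}, its division lemmas and the inversion lemma then disappear. Two choices of symbol replace the five configurations considered there, and neither depends on the sign of $\beta$.

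\subsection{Outline of the paper}
Section~\ref{s:not} fixes notations and Section~\ref{s:local} contains the local theory. The two ideas above occupy Sections~\ref{s:flux} and~\ref{s:mor}. The bootstrap is set up in Section~\ref{s:boot} and closed in Section~\ref{s:bounds}. The endpoints and Theorem~\ref{t:false} are in Section~\ref{s:end}.

\section{Notations and preliminaries}\label{s:not}

\subsection{Littlewood-Paley blocks}
For $k\in\mathbb Z$ set
\[
\zeta_k=\sinh(k/100),\quad I_k=[\zeta_{k-1},\zeta_{k+1}],\quad\lambda_k=\la\zeta_k\ra,\quad v_k=a'(\zeta_k),\quad\omega_k=\lambda_k^{\beta+1}.
\]
Let $\phi_k(\xi)=\phi(100\operatorname{arsinh}\xi-k)$ be a smooth partition of unity, with $\phi$ even and supported in $[-1,1]$. We write $P_k=\phi_k(D)$ and use the critically normalized pieces
\[
u_k=\lambda_k^{s_c}P_ku,\qquad U_k=\lambda_k^{s_c}\sum_{|j-k|\le10}P_ju .
\]
Blocks $j,k$ are \emph{separated} if $|j-k|\ge3$. Integrating $a''$ across the gap then gives
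\begin{equation}\label{gap}
|a'(\xi)-a'(\eta)|\approx|v_j-v_k|\gtrsim d_{jk}:=\lambda_j^\beta+\lambda_k^\beta,\qquad\xi\in I_j,\ \eta\in I_k.
\end{equation}

\subsection{Multilinear forms}
Space-time $L^p$ norms are denoted by $\|\cdot\|_p$, and $f^h$ is the translate of $f$ by $h\in\R^2$. The translation invariant form with symbol $m$, with even entries conjugated, is $[m](f_1,\dots,f_n)$. We write $[m](f)$ if all entries agree.

Following \cite{T1}, $\cL(f_1,\dots,f_n)$ denotes an integral of products $f_1^{h_1}\cdots f_n^{h_n}$, conjugates allowed, against a measure of mass $O(1)$. A symbol is \emph{regular} near given blocks if it is bounded with all derivatives once each variable is divided by the size $\lambda$ of its block. Regular symbols give forms of type $\cL$.

\subsection{The nonlinearity}
We have $Lu_k=\sum C_\bk$, summed over $\bk=(k_1,k_2,k_3,k)$, where
\[
C_\bk=\lambda_k^{s_c}P_k[c](P_{k_1}u,P_{k_2}u,P_{k_3}u).
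\]
Only quadruples whose blocks contain a solution of $\xi_1-\xi_2+\xi_3=\xi_4$ are considered. Relabel the inputs so that $\lambda_{(1)}\le\lambda_{(2)}\le\lambda_{(3)}=:\mu$. Let $\nu\le\alpha$ be the two smallest of all four sizes; the other two are $\approx\mu$. Put $d_\nu=\nu^\beta+\mu^\beta$ and $d_\alpha=\alpha^\beta+\mu^\beta$. Then (H1) gives
\begin{equation}\label{Ck}
C_\bk=\Theta\,(d_\nu d_\alpha)^{1/2}P_k\cL(u_{(1)},u_{(2)},u_{(3)}),\qquad
\Theta=\Big(\frac{\lambda_{(1)}\lambda_{(2)}}{\mu^2}\Big)^{\theta}\Big(\frac{\lambda_k}\mu\Big)^{\theta'},
\end{equation}
where
\[
(\theta,\theta')=\tfrac12(\beta-\delta,\,3\delta-\beta)\ \text{ if }\beta>0,\qquad(\theta,\theta')=\tfrac12(-\delta,\,3\delta-2\beta)\ \text{ if }\beta<0.
\]
Thus $\theta,\theta'\ge0$ and $3\theta+\theta'=|\beta|$. The interior of \eqref{range} corresponds to $\theta,\theta'>0$.

We call $\bk$ \emph{balanced} if all $|k_i-k|\le10$, and \emph{transversal} otherwise. The balanced terms add up to $C_k^{bal}(u)=\lambda_k^{-2s_c}P_k[c](U_k)$.

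\begin{lemma}\label{l:pair}
A transversal quadruple splits into two separated pairs, each containing a block of size $\approx\mu$. The two values of $d_{jk}$ are therefore $\approx d_\nu$ and $\approx d_\alpha$.
\end{lemma}

\begin{proof}
Order the indices as $l_1\le l_2\le l_3\le l_4$ and take the pairs $(l_1,l_3)$, $(l_2,l_4)$. If one is not separated, then three frequencies lie in some $[\zeta_{l-2},\zeta_{l+2}]$. The fourth then lies in $[\zeta_{l-7},\zeta_{l+7}]$, so $\bk$ is balanced. Next, $\lambda_{l_2}\le\max\{\lambda_{l_1},\lambda_{l_3}\}$, and three of the sizes cannot all be $\ll\mu$. The other pair is symmetric.
\end{proof}

\subsection{Unit coordinates}
The $L^2_x$ isometry $f\mapsto\tilde f$ defined by
\[
f(t,x)=\lambda_k^{1/2}e^{-it(a(\zeta_k)-\zeta_kv_k)}\tilde f(\omega_kt,\lambda_k(x-v_kt))
\]
reduces the analysis near block $k$ to the case $\lambda_k=1$, $v_k=0$. Near that block the new symbols $a,c$ are regular, with $a''\approx1$ and $c(\xi,\xi,\xi)\approx1$, uniformly in $k$.

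\section{Local well-posedness}\label{s:local}

\begin{proposition}\label{p:local}
For $s$ as in Theorem~\ref{t:main}, equation \eqref{eq} is locally well-posed in $H^s$, with Lipschitz dependence on the data. The lifespan depends only on the $H^s$ norm, and higher regularity persists.
\end{proposition}

\begin{proof}
Let $r=s-s_c$. By the contraction principle it suffices to prove trilinear bounds at each level $s'\ge s$, with the two lower inputs measured at level $s$. Our dyadic bounds are thus multiplied by $(\lambda_{(1)}\lambda_{(2)})^{-r}(\lambda_k/\mu)^{s'-s_c}$ before summation.

\emph{The case $\gamma\le-2$.} We work in $C_tH^s$. By Bernstein's inequality, $C_\bk:(L^2_x)^3\to L^2_x$ has norm $O(\Theta(\nu\alpha)^{(\gamma+2)/2})$. Schur's test applies if $\gamma<-2$, or $r>0$, or $\theta,\theta'>0$. One of these always holds.

\emph{The case $\gamma>-2$.} We work in $X^{s,b}$, with norm $\|\la D\ra^s\la L\ra^bu\|_2$. If $0<b'<\frac12<b<1-b'$, Duhamel's operator on $[0,T]$, $T\le1$, maps $X^{s,-b'}$ to $X^{s,b}$ with norm $O(T^{1-b-b'})$ \cite[Lemma 2.1]{GTV}. For unit vectors $f,g\in X^{0,b}$ in separated blocks $j,k$,
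\begin{equation}\label{lin}
\|f\|_{L^\infty L^2}\lesssim1,\qquad\|f\|_6\lesssim\lambda_j^{-\gamma/6},\qquad\|fg\|_2\lesssim d_{jk}^{-1/2}.
\end{equation}
Indeed, it suffices to consider free waves. The second bound follows from van der Corput's lemma and $TT^*$. The third follows from Plancherel's theorem, the Jacobian being \eqref{gap}.

Balanced terms are then $O(\lambda_k^{(\gamma+2)/2})$ in $L^2$, which suffices as $2r\ge(\gamma+2)/2$. For transversal terms use Lemma~\ref{l:pair}. In the pair containing the dual function $g$, interpolate \eqref{lin} with $\|fg\|_2\lesssim\lambda_{(2)}^{1/2}\|g\|_2$. For small $\eta>0$ and $b'=(1-2\eta)b$, this bounds $C_\bk$ in $X^{0,-b'}$ by
\[
\Theta\,(\lambda_{(2)}d_{jk})^\eta\lesssim\lambda_{(2)}^{O(\eta)} .
\]
Here we used $d_{jk}\lesssim1$ if $\beta<0$, and $\theta>0$ if $\beta>0$. This is summable since $r>0$. Finally take $b$ close to $\frac12$.
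\end{proof}

The bounds \eqref{lin} also hold for $U^2_A$ atoms. Hence a solution in the space $\ell^2U^{2,s}_A$ used in \cite{IT4} lies locally in $X^{s,b}$, and uniqueness holds in that space as well.

\section{Density-flux identities}\label{s:flux}

Write $\Delta=\xi_1-\xi_2+\xi_3-\xi_4$ and $\Omega=a(\xi_1)-a(\xi_2)+a(\xi_3)-a(\xi_4)$. Let
\[
p(\xi,\eta)=\frac{a(\xi)-a(\eta)}{\xi-\eta},\qquad p_{12}=p(\xi_1,\xi_2),\qquad p_{34}=p(\xi_3,\xi_4).
\]
On the hyperplane $\Delta=0$ the fundamental theorem of calculus gives
\begin{equation}\label{q}
p_{12}-p_{34}=(\xi_1-\xi_4)\,q,\qquad\Omega=(\xi_1-\xi_2)(\xi_1-\xi_4)\,q,
\end{equation}
where
\[
q=\int_0^1\!\!\int_0^1a''\big(t(r\xi_1+(1-r)\xi_2)+(1-t)(r\xi_4+(1-r)\xi_3)\big)\,dr\,dt.
\]
In unit coordinates both $q$ and $1/q$ are regular. The \emph{diagonal} is the set where all frequencies agree, and $m_0(\xi)$ denotes the restriction of a symbol $m$ to it.

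\begin{lemma}\label{l:div}
In unit coordinates, let $S$ be a regular symbol which vanishes on the diagonal and is invariant under $(\xi_1,\xi_2)\leftrightarrow(\xi_3,\xi_4)$. Then
\[
S=i\Omega b-i\Delta r+(\xi_1-\xi_2)(\xi_3-\xi_4)g_1+(\xi_1-\xi_4)(\xi_3-\xi_2)g_2,
\]
with regular symbols $b,r,g_1,g_2$ depending linearly on $S$.
\end{lemma}

\begin{proof}
On $\Delta=0$ use as coordinates the mean frequency, $X=\xi_1-\xi_2=\xi_4-\xi_3$ and $Y=\xi_1-\xi_4=\xi_2-\xi_3$. Then $S$ is even in $(X,Y)$ and vanishes at $X=Y=0$. By Taylor's formula it is a combination of $X^2$, $Y^2$ and $XY=\Omega/q$. This is the identity on $\Delta=0$. Extend the coefficients off the hyperplane and divide the error by $\Delta$.
\end{proof}

In the next statement $u$ need not solve \eqref{eq}. We simply define
\[
f_k:=Lu_k-C_k^{bal}(u).
\]

\begin{proposition}\label{p:flux}
For every symbol $m(\xi,\eta)$ which is regular near block $k$,
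\begin{equation}\label{df}
\partial_t\rho_m+\partial_xJ_m=G_m,\qquad\rho_m=[m](u_k)+[b_m](U_k),\quad J_m=[pm](u_k)+[r_m](U_k).
\end{equation}
Here $\lambda_kb_m$ and $\lambda_k^{1-\beta}(r_m-v_kb_m)$ are regular and linear in $m$. In unit coordinates, with $U=U_k$,
\begin{gather}
G_m=\cL(u_k,f_k)+\cL\big(\partial_x\cL(U,\bar U),\partial_x\cL(U,\bar U)\big)+\cL(U,U,U,LU),\label{G}\\
(r_m)_0-a'(b_m)_0=\tfrac12c_0\,(\phi_k^2m_0)'+c_1\phi_k^2m_0,\label{diag}
\end{gather}
where $c_1(\xi)$ does not depend on $m$. The kernel bounds use finitely many derivatives of $m$.
\end{proposition}

\begin{proof}
Work in unit coordinates and put $\tilde m=m\,\phi_k(\xi)\phi_k(\eta)$. Since $u_k=P_kU$,
\[
\partial_t[m](u_k)+\partial_x[pm](u_k)=[S](U)+\cL(u_k,f_k),
\]
where
\[
S=-i\tilde m(\xi_1-\xi_2+\xi_3,\xi_4)c(\xi_1,\xi_2,\xi_3)+i\tilde m(\xi_1,\xi_2-\xi_3+\xi_4)\bar c(\xi_2,\xi_3,\xi_4).
\]
This vanishes on the diagonal because $c_0$ is real. Symmetrize $S$ and let $b_m,r_m$ be given by Lemma~\ref{l:div}. Then \eqref{df} and \eqref{G} follow from
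\[
\partial_t[b](U)=[-i\Omega b](U)+\cL(U,U,U,LU),\qquad\partial_x[r](U)=[i\Delta r](U).
\]

For \eqref{diag}, restrict to the line $(\xi,\xi,\xi,\xi)+\frac\tau4(1,-1,1,-1)$, which the symmetry fixes pointwise. There $\Delta=\tau$ and $\Omega=a'(\xi)\tau+O(\tau^2)$, so the left side of \eqref{diag} is $i\partial_\tau S$ at $\tau=0$. The arguments of $\tilde m$ are $(\xi+\frac{3\tau}4,\xi-\frac\tau4)$ and $(\xi+\frac\tau4,\xi-\frac{3\tau}4)$. Differentiating $\tilde m$ gives the first term on the right, and differentiating $c,\bar c$ gives the second.
\end{proof}

\section{Interaction Morawetz identities}\label{s:mor}

From now on solutions on $[0,T]$ are extended by zero. Let
\[
N_k=\sup_m\big(\|\rho_m\|_{L^\infty L^1}+\|G_m\|_1\big),
\]
where, in unit coordinates, $m$ ranges over the unit ball of $C^l$ for a fixed large $l$.

Take a symbol $m$ at block $j$ and a symbol $n$ at block $k$. Differentiating $\iint_{x<y}\rho_m(x)\rho_n^h(y)\,dx\,dy$ on the common time interval, we obtain
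\begin{equation}\label{mor}
|\bJ(W)|\lesssim N_jN_k,\qquad\text{where }\ \bJ(W)=\iint\big(J_m\rho_n^h-\rho_mJ_n^h\big)\,dx\,dt,\quad W=m\otimes n.
\end{equation}
In this general form the computation is Zhou's div-curl lemma, see \cite[Lemma 2.1]{WZ}.

After a cutoff, any regular $W(\xi_1,\dots,\xi_4)$ is a rapidly convergent Fourier integral of products $m\otimes n$. So $\bJ$ and \eqref{mor} extend linearly to all such $W$. Split $\bJ=\bJ^4+\bJ^6+\bJ^8$ by degree. Then
\[
\bJ^4(W)=\iint[W(p_{12}-p_{34})](u_j,u_j,u_k^h,u_k^h)\,dx\,dt,
\]
which sees the symbol only on $\Delta=0$. It remains to choose $W$.

\subsection{Distant blocks}
If $|j-k|>30$ we take $W=(v_j-v_k)/(p_{12}-p_{34})$, which is regular by \eqref{gap}. Then
\begin{equation}\label{far}
\bJ^4=(v_j-v_k)\|u_ju_k^h\|_2^2.
\end{equation}
For the other terms write $J\rho'-\rho J'=(v_j-v_k)\rho\rho'+(J-v_j\rho)\rho'-\rho(J'-v_k\rho')$. If $\|U_l\|_\infty\lesssim\ee\lambda_l^{1/2}$ for all $l$, with $\ee\le1$, this gives
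\begin{equation}\label{farerr}
|\bJ^6|+|\bJ^8|\lesssim\ee^2|v_j-v_k|\sup_{h'}\|U_jU_k^{h'}\|_2^2.
\end{equation}

\subsection{Nearby blocks}
If $|j-k|\le30$ we use unit coordinates at $k$ and take $W=(\xi_1-\xi_4)/q$. By \eqref{q}, $W(p_{12}-p_{34})=(\xi_1-\xi_4)(\xi_2-\xi_3)$ on $\Delta=0$. Hence
\begin{equation}\label{near}
\bJ^4=\|\partial_x(u_j\bar u_k^h)\|_2^2.
\end{equation}
The defocusing sign is used only in the next lemma.

\begin{lemma}\label{l:six}
If $j=k$ and $h=0$, then for a fixed $c_*>0$,
\[
\Re\bJ^6\ge c_*\|u_k\|_6^6-\|\cL(\partial_x\cL(U,\bar U),U,U,U,U)\|_1.
\]
\end{lemma}

\begin{proof}
View $\bJ^6$ as a form in $U$. For $W=m\otimes n$, by \eqref{diag}, its symbol on the diagonal is
\[
\tfrac12c_0\phi_k^4(m_0'n_0-m_0n_0')=\tfrac12c_0\phi_k^4\,\big((\partial_1+\partial_2-\partial_3-\partial_4)W\big)_0 .
\]
By linearity the last formula holds for our $W$, where it equals $c_0\phi_k^4/a''$. For small $c_*$ this is $c_*\phi_k^6+\phi_k^4g^2$, with $g$ real and regular. That is also the diagonal symbol of $c_*|u_k|^6+|u_k|^4|g(D)U|^2$. The difference of the two symbols is therefore a combination of the $\xi_i-\xi_{i+1}$, which gives the error term.
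\end{proof}

\section{Frequency envelopes and the bootstrap}\label{s:boot}

Fix $N>s-s_c$ and a large constant $K$, and put $\ee=K\epsilon\ll1$. For nonzero data define
\[
e_k^2=K^2\sum_jg_{|j|-|k|}\|u_j(0)\|_{L^2}^2,\qquad g_n=\begin{cases}(1+n)^{-2},&n\ge0,\\ \exp(Nn/50),&n<0.\end{cases}
\]
Directly from the definition,
\begin{gather}
\|e_k\|_{\ell^2}\lesssim\ee,\qquad\|\lambda_k^{s-s_c}e_k\|_{\ell^2}\lesssim K\|u(0)\|_{H^s},\label{e1}\\
\sum_{|j|\ge|k|}\frac{e_j^2}{(1+|j|-|k|)^2}\lesssim e_k^2,\qquad e_j\lesssim(\lambda_k/\lambda_j)^Ne_k\quad\text{if }|j|\le|k|.\label{e2}
\end{gather}
In particular $e_j\approx e_k$ when $\lambda_j\approx\lambda_k$.

\begin{theorem}\label{t:boot}
In the setting of Theorem~\ref{t:main}, assume $\theta'>0$. Then every $H^\infty$ solution on $[0,T]$ satisfies, for all $h$,
\begin{align}
\|u_k\|_{L^\infty L^2}&\le e_k,\tag{B1}\\
\lambda_k^{\gamma/2}\|u_k\|_6^3&\le e_k^2,\tag{B2}\\
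\lambda_k^{\beta/2-1}\|\partial_x(u_j\bar u_k^h)\|_2&\le e_je_k,\qquad|j-k|\le30,\tag{B3}\\
|v_j-v_k|^{1/2}\|u_ju_k^h\|_2&\le e_je_k,\qquad|j-k|>30.\tag{B4}
\end{align}
\end{theorem}

By (B3), the bound (B4) extends up to a constant to all separated pairs. In particular,
\begin{equation}\label{weak}
d_{jk}^{1/2}\|u_ju_k^h\|_2\lesssim\ee\,e_k\qquad\text{for separated $j,k$ with }|j|\le|k|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main} for $\theta'>0$]
Suppose first that the data is in $H^\infty$. Then (B1) and \eqref{e1} give \eqref{m1}, so the solution is global by Proposition~\ref{p:local}. Negative times are treated in the same way.

For \eqref{m2} let $F_k=\lambda_k^{\gamma/6}u_k$. By the Littlewood-Paley inequality we must sum $\|F_jF_lF_k\|_2^2$ over $|j|\le|l|\le|k|$. If $\lambda_j\approx\lambda_k$, this term is $O(e_k^4)$ by (B2). Otherwise \eqref{weak} and Bernstein's inequality give
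\[
\|F_jF_k\|_3^3\lesssim(\lambda_j\lambda_k)^{\beta/2}d_{jk}^{-1}\ee^3e_k^3\approx(\lambda_j/\lambda_k)^{|\beta|/2}\ee^3e_k^3 .
\]
Since $\|F_l\|_6\le1$, the sum is $O(\ee^4)$.

In \eqref{m3}, a pair $\lambda_j\ll\lambda_k$ contributes $O((\lambda_j/\lambda_k)^{\sigma-\min\{0,\beta/2\}}\ee e_k)$ by \eqref{weak}. We sum in $j$ and square sum in $k$. In \eqref{m4}, a pair $\lambda_j\approx\lambda_k$ contributes $O(e_k^2)$ by (B3) and (B4).

For general data, truncate in frequency. By \eqref{m1} and Proposition~\ref{p:local} the resulting solutions converge on bounded time intervals, and all bounds pass to the limit.
\end{proof}

For an $H^\infty$ solution the best constant in (B1)--(B4) is continuous in $T$, because $e_k$ decays at most polynomially. At $T=0$ it is at most $1/K$. To prove Theorem~\ref{t:boot} it therefore suffices to assume (B1)--(B4) and improve them by a factor $\frac12$.

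\section{The frequency envelope bounds}\label{s:bounds}

The \emph{test functions} at block $k$ are $u_k^h$ and $\lambda_k^{-1}(u_j^h)^3$ with $|j-k|\le20$.

\begin{proposition}\label{p:core}
Let $u$ be any function satisfying (B1)--(B4), and let $\ee\le\eta\le1$. Suppose that for all $k$ and all test functions $\psi$ at block $k$,
\begin{equation}\label{src}
\|u_k(0)\|_{L^2}^2+\|\psi f_k\|_1\lesssim\eta\,e_k^2.
\end{equation}
Then (B1)--(B4) hold with an extra factor $O(\eta^{1/2})$.
\end{proposition}

\begin{proof}
Use unit coordinates and insert $Lu_j=C_j^{bal}+f_j$ in \eqref{G}. The terms containing some $f_j$ are $O(\eta e_k^2)$ in $L^1$ by \eqref{src}. The others are $O(e_k^4)$ by (B2) and (B3). By Bernstein's inequality, $[b_m](U)$ is $O(e_k^4)$ in $L^\infty L^1$. Integrating \eqref{df} with $m=1$ now improves (B1), and consequently $N_k\lesssim\eta e_k^2$.

Next, \eqref{mor}, \eqref{far} and \eqref{farerr} improve (B4).

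For nearby blocks, $|\bJ^8|\lesssim e_k^6$ by (B2) and Bernstein's inequality. The error in Lemma~\ref{l:six} is $O(e_k^5)$, using one bound (B3), three $L^6$ bounds and one $L^\infty$ bound. So \eqref{mor} and \eqref{near}, with $j=k$ and $h=0$, give $\|u_k\|_6^6\lesssim\eta e_k^4$. This improves (B2). It also shows that $|\bJ^6|\lesssim\eta e_k^4$ for all nearby $j$ and all $h$. Then \eqref{mor} and \eqref{near} improve (B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boot} for $\theta,\theta'>0$]
Define
\begin{equation}\label{semi}
|\psi|_k=\sup\big\{|v_l-v_k|^{1/2}e_l^{-1}\|\psi u_l^h\|_2:\ l\text{ separated from }k,\ h\in\R^2\big\}.
\end{equation}
Test functions satisfy $|\psi|_k\lesssim e_k$. For the cubic ones, use $\psi\in L^2$ and $u_l\in L^\infty$ if $|l-k|\le30$, and otherwise put two factors of $\psi$ in $L^\infty$. By \eqref{Ck} and Lemma~\ref{l:pair}, each transversal term obeys
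\begin{equation}\label{tr}
\|\psi C_\bk\|_1\lesssim\Theta\,e_{(1)}e_{(2)}e_{(3)}|\psi|_k .
\end{equation}
We sum over the two lower inputs using $\theta>0$, and over the highest using $\theta'>0$ and \eqref{e2}. The result is $\|\psi f_k\|_1\lesssim\ee^2e_k^2$. Proposition~\ref{p:core} with $\eta=K^{-2}+\ee$ closes the bootstrap.
\end{proof}

This proves Theorem~\ref{t:main} in the interior of \eqref{range}.

\section{The endpoints}\label{s:end}

If $\theta$ or $\theta'$ vanishes, the sum of the bounds \eqref{tr} diverges, and we must use time oscillation. For $\theta'=0$ we subtract the high-to-low interactions; a normal form serves the same purpose in \cite{IMT}. For $\theta=0$ we use a gauge factor, in the spirit of \cite{T2}. For modulation cutoffs in energy estimates, compare \cite{MV}.

We use a second large bootstrap constant $K_1$, and choose $\epsilon$ last. Dependence on $K_1$ is not displayed in terms which have a spare power of $\ee$.

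\subsection{Modulation cutoffs}
Let $Q_{<M}=\varphi(L/M)$ and $Q_{>M}=1-Q_{<M}$, where $\varphi\in C_c^\infty$ equals $1$ near $0$. The kernel of $e^{-itA}P_k$ has $L^1$ norm $O(1+\omega_k|t|)$. Hence, near block $k$,
\begin{equation}\label{Q}
Q_{<M}\text{ and }ML^{-1}Q_{>M}\text{ are space-time convolutions of mass }O(1+\omega_k/M).
\end{equation}
We estimate $Q_{>M}u_k$ as $L^{-1}Q_{>M}Lu_k$. The jumps of $u_k$ at $t=0,T$ contribute $O(M^{-1/p}e_k)$ in $L^p_tL^2_x$.

Suppose that $\nu\ll\alpha$, and let $\xi$ be the smallest frequency. Then $|\Omega|=|\int_0^X\!\int_0^Ya''(\xi+r+t)\,dr\,dt|$ with $|X|,|Y|\gtrsim\alpha$. Restricting to $|t|\le|r|/10$ gives $|\Omega|\gtrsim\int_\nu^\alpha r^\beta dr$. Let $M_\bk$ be a small fixed multiple of this integral. For $M=M_\bk$, the term $Q_{<M}C_\bk$ vanishes if $Q_{<M}$ is applied to all its inputs. Therefore
\begin{equation}\label{nonres}
Q_{<M}C_\bk\text{ is a sum of three terms, each with $Q_{>M}$ on one input,}
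\end{equation}
and possibly $Q_{<M}$ on the others.

\subsection{The case $\theta'=0$}
Here $\theta>0$. Fix a large exponent $B$, and call $\bk$ \emph{bad} if $\lambda_k/\mu\ll(\lambda_{(1)}/\mu)^B$. The other transversal quadruples are \emph{good}. For bad $\bk$ we have $\nu=\lambda_k$ and $\alpha=\lambda_{(1)}$. With $M=M_\bk$ and $n=\log(\mu/\nu)$, evaluating $M$ gives
\begin{equation}\label{M}
\nu d_\nu\lesssim M,\qquad(\nu d_\nu\,\alpha d_\alpha)^{1/2}\lesssim M/n.
\end{equation}
Set $z_\bk=L^{-1}Q_{>M}C_\bk$, $z=\sum_{bad}\lambda_k^{-s_c}z_\bk$ and $w=u-z$ on $[0,T]$. Passing to blocks mixes adjacent outputs; this affects only constants and is suppressed. Then
\begin{equation}\label{w}
Lw_k-C_k^{bal}(w)=\sum_{good}C_\bk+\sum_{bad}Q_{<M}C_\bk+\big(C_k^{bal}(u)-C_k^{bal}(w)\big).
\end{equation}

In this subsection we weaken \eqref{semi}: replace $|v_l-v_k|$ by $d_{lk}$, and replace $e_l$ by $\ee$ when $|l|<|k|$. We bootstrap (B1)--(B4) for $w$, together with
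\begin{equation}\label{bz}
\|z_k\|_{L^\infty L^2}\le e_k,\qquad\omega_k^{1/2}\|z_k\|_2+|z_k|_k\le\ee,\qquad|w_k|_k\le K_1e_k.
\end{equation}
These quantities are continuous in $T$, and $z\to0$ as $T\to0$.

These bounds imply (B1) and (B2) up to constants for $u$, as well as \eqref{weak}. So they give \eqref{m1}--\eqref{m3} as before. In \eqref{m4}, the products containing $z$ have frequency $O(\lambda_k)$ and $L^2$ norm $O(\lambda_k^{-\beta/2}\ee e_k)$. The factor $\partial_x/\lambda_k$ makes them almost orthogonal. Thus it suffices to close this bootstrap.

\smallskip
\emph{Step 1: transversal terms.} The proof of \eqref{tr} now gives $\|\psi C_\bk\|_1\lesssim\Theta\ee^2e_{(3)}|\psi|_k$. If $\lambda_k\ll\mu$ it gives $\Theta\ee e_{(3)}^2|\psi|_k$. For good $\bk$ we have $\Theta\lesssim\Theta^{1/2}(\lambda_k/\mu)^{\theta/(2B)}$. Hence
\begin{equation}\label{tr2}
\sum_{good}\|\psi C_\bk\|_1\lesssim\ee^2e_k|\psi|_k,\qquad\sum_{transversal}\|\psi C_\bk\|_1\lesssim\ee^3|\psi|_k.
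\end{equation}

\emph{Step 2: bounds for $z$.} By \eqref{Q} and \eqref{M},
\begin{equation}\label{z}
|z_\bk|\lesssim\Theta n^{-1}\ee\,e_{(3)}\,\cL(|u_{(3)}|^2)^{1/2},\qquad(\nu d_\nu)^{1/2}\|z_\bk\|_2\lesssim\Theta\,\ee\,e_{(3)}^2.
\end{equation}
For the first bound, put $u_{(1)}$ in $L^\infty$ and apply Cauchy-Schwarz against the kernel of $P_k$. For the second, put the separated pair of inputs in $L^2$ and the third input in $L^\infty L^2$, then use Bernstein's inequality. Summing with \eqref{e2}, we get $\|z_k\|_{L^\infty L^2}\lesssim\ee^2e_k$ and $\omega_k^{1/2}\|z_k\|_2\lesssim\ee^3$.

Let $y$ be $u_j^h$ or $w_j^h$, with $j$ separated from $k$. If $\lambda_j\lesssim\nu$, or if $\beta>0$ and $\lambda_j\gg\mu$, then $j$ is separated from block $(3)$ and $d_{jk}\lesssim d_{j(3)}$. We then use the first bound in \eqref{z}. Otherwise $d_{jk}\lesssim d_\nu$, and we use the second, placing $z_\bk$ in $L^2L^\infty$ and $y$ in $L^\infty L^2$. Summation yields
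\[
d_{jk}^{1/2}\|z_ky\|_2\lesssim\ee^2e_k|y|_j\ \text{ if }\lambda_j\lesssim\lambda_k,\qquad d_{jk}^{1/2}\|z_ky\|_2\lesssim\ee^3e_j\ \text{ otherwise.}
\]
Together with (B3) and (B4) for $w$, this improves all of \eqref{bz}.

\smallskip
\emph{Step 3: the source in \eqref{w}.} We check \eqref{src} for $w$. As in Section~\ref{s:bounds}, its test functions satisfy $|\psi|_k+\lambda_k^{-1/2}\|\psi\|_\infty\lesssim e_k$. The good terms are covered by \eqref{tr2}. The last term in \eqref{w} contributes $O(\ee e_k^2)$, with $z$ in $L^2$ and the other three factors in $L^6$. It remains to prove
\begin{equation}\label{g}
\sum_{bad}\|\psi Q_{<M}C_\bk\|_1\lesssim\ee\,e_k\qquad\text{if }\ |\psi|_k+\nu^{-1/2}\|\psi\|_\infty\le1.
\end{equation}
We use \eqref{nonres}. Let $u_i$ be the input carrying $Q_{>M}$, and let $u',u''$ be translates of the other two.

Suppose $\gamma\ne-2$. Rescale so that $\mu=1$, and let $\lessapprox$ allow a fixed power of $\mu/\alpha$, independent of $B$. Put $\varrho=(\nu d_\nu)^{1/2}$ and $F=d_\nu^{1/2}\psi u'u''$. Then $1+\varrho^2\lessapprox M$ and $|F|\lessapprox\varrho e_{(3)}|u'|$. Also $\|F\|_2\lessapprox\varrho^{1/2}e_{(3)}$, because
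\[
\|\psi (u')^2\|_2^2\le\|\psi\|_\infty\|\psi u'\|_2\|u'\|_6^3,
\]
and likewise for $u''$. Hence
\[
\|F\|_2+|F|_i+\|F\|_{L^\infty L^2}\lessapprox(\varrho^{1/2}+\varrho)e_{(3)}.
\]
For $|F|_i$ we used the $L^2$ bound if $\alpha\lesssim\lambda_l\lesssim\mu$, and the pointwise bound otherwise. These three norms pair respectively with the balanced part of $Lu_i$, its transversal part (by \eqref{tr2}), and the jumps. So
\[
\|\psi Q_{<M}C_\bk\|_1\lessapprox\frac{\varrho^{1/2}+\varrho}{1+\varrho^2}\,\ee\,e_{(3)}.
\]
As $\varrho$ is comparable to a nonzero power of $\nu/\mu$, the fraction is bounded by a positive power of $\nu/\mu$. For large $B$ this absorbs the loss, and \eqref{g} follows.

Suppose $\gamma=-2$. Then $M\approx n$ and all $\omega_j=1$. Bernstein's inequality gives $|F|_i\lesssim\|F\|_2$ for $F$ in block $i$. By \eqref{tr2} and duality, $Lu_i$ is $O(\ee)$ in $L^2$ apart from the jumps. Thus $Q_{>M}u_i$ is $O(\ee/n)$ in $L^2_{t,x}+L^1_tL^2_x$. Pair $\psi$ with one of the two highest inputs other than $u_i$, in $L^2_{t,x}\cap L^\infty_tL^2_x$. In the remaining pair use Bernstein's inequality at frequency $\alpha$. This gives $\Theta n^{-1}\ee e_{(3)}(e_{(1)}+e_{(3)})$, and \eqref{g} follows from Cauchy-Schwarz and \eqref{e2}.

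Proposition~\ref{p:core}, applied to $w$, now closes the bootstrap.

\subsection{The case $\theta=0$, $\gamma\ne-2$}
Here $\delta=0$ and $\theta'=-\beta>0$, and we prove Theorem~\ref{t:boot}. Put $y_j=P_ju=\lambda_j^{\beta/2}u_j$. A \emph{low sum} for $k$ is a function $Y=\sum_{\lambda_j\ll\lambda_k}\sigma_jy_j^{h_j}$ with $|\sigma_j|\le1$. We add to the bootstrap the bound
\begin{equation}\tag{B5}
\|Yu_k\|_2\le K_1\ee\,e_k\qquad\text{for all low sums $Y$ for $k$.}
\end{equation}

\emph{Step 1: reduction to a potential.} Fix all blocks but the lowest input. By the product form of (H1), summing over $\lambda_{(1)}\ll\min\{\lambda_{(2)},\lambda_k\}$ produces an average of low sums. The pairing in Lemma~\ref{l:pair} is the same for all these terms, and only $O(1+|\log(\mu/\lambda_k)|)$ others remain. So for test functions, (B5) and \eqref{tr} give
\begin{equation}\label{low}
\Big\|\psi\sum_{(1)}C_\bk\Big\|_1\lesssim\Theta^{1/2}\ee\,e_{(2)}e_{(3)}e_k.
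\end{equation}
Three groups of transversal terms therefore satisfy \eqref{src}:
\begin{itemize}
\item those with $\lambda_{(2)}\gtrsim\lambda_k$, by \eqref{low};
\item those with $\lambda_{(1)}\approx\lambda_{(2)}$, by \eqref{tr} and Cauchy-Schwarz;
\item those with $\lambda_{(2)}\ll\lambda_k$ whose highest input is conjugated. Here blocks $(3)$ and $k$ have opposite signs. Pair block $(2)$ with the one on the other side of the origin. The velocity gap is $\gtrsim1$, so \eqref{low} gains a factor $\lambda_{(2)}^{\beta/2}$.
\end{itemize}
In the remaining terms we move $P_k$ onto the highest input. The commutator gains $\lambda_{(2)}/\lambda_k$ in \eqref{low}. Hence, for $|l-k|\le10$,
\[
Lu_l=C_l^{bal}+V(t,x,D)u_l+f_l,\qquad V(t,x,\xi)=\sum[c(\xi_1,\xi_2,\xi)+c(\xi,\xi_2,\xi_1)](y_i,y_j),
\]
with a new $f_l$ which satisfies \eqref{src}. The sum is over incomparable $\lambda_i,\lambda_j\ll\lambda_k$.

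\smallskip
\emph{Step 2: a primitive for $V$.} Fix $k$. Let $\nn F_p$ be the supremum, over $h$ and $|l-k|\le10$, of the norm of $F$ in $L^p(e_k^{-2}|u_l^h|^2dx\,dt)$. Then $\nn F_p\lesssim\|F\|_{L^pL^\infty}$, and
\begin{equation}\label{y}
\nn{y_j}_q\lesssim\omega_j^{1/2-1/q}e_j,\qquad q\ge2,\quad\lambda_j\ll\lambda_k.
\end{equation}

\begin{lemma}\label{l:mod}
There is $p\in(1,2)$ such that $\nn{Q_{>M}y_j}_p\lesssim M^{-1/p}\omega_j^{1/2}e_j$ whenever $\lambda_j\ll\lambda_k$ and $M\gtrsim\omega_j$.
\end{lemma}

\begin{proof}
Let $\frac1p=\frac12+\frac1q$ with $q$ large. Let $\Gamma$ be the best constant, which is finite as $u$ is smooth. Since $|Q_{>M}y_j|\lesssim\omega_j^{1/2}e_j$, by truncation we may also accept contributions of size $M^{-1}\omega_j^{1/2}e_j$ in $\nn\cdot_1$. The jumps are acceptable. We go through the cubic terms of $Ly_j$, using \eqref{Q}.

(a) \emph{Transversal terms with $\lambda_{(2)}\gtrsim\lambda_j$.} Put a separated pair of inputs in $L^2$; for $\lambda_{(1)}\ll\mu$ take the low sum and $y_{(3)}$. Put the third input in $L^q_tL^r_x$, with $\frac2q+\frac1r=\frac12$, where it is $O(\lambda_{(2)}^{\beta/2-\gamma/q})$ by (B1) and (B2). Bernstein's inequality bounds the total in $L^pL^\infty$ by
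\[
\sum_{\mu\ge\lambda_{(2)}\gtrsim\lambda_j}\lambda_j^{1-2/q}\lambda_{(2)}^{\beta/2-\gamma/q}\mu^{\beta/2}\ee\,e_{(3)}\lesssim\omega_j^{3/2-1/p}\ee\,e_j .
\]
This suffices after division by $M$.

(b) \emph{All other terms} are $O(\min\{\omega_{(1)},\omega_j\}^{1/2}e_{(1)}e_{(2)}e_j)$ in $\nn\cdot_1$, by \eqref{y}. This is summable except when $\gamma<-2$ and $\lambda_{(1)}\ll\lambda_{(2)}\ll\lambda_j$.

(c) \emph{In that last case,} move $P_j$ onto the highest input, which becomes $y_{\pm j}$. The commutator gains $\lambda_{(2)}/\lambda_j$ and is summed in $\nn\cdot_1$ using (B5). Split each resulting term $H$ at modulation $M_1=M_\bk\approx\omega_{(1)}$. By \eqref{y},
\[
\nn{L^{-1}Q_{>M}Q_{>M_1}H}_p\lesssim\max\{M,M_1\}^{-1}\omega_{(2)}^{1-1/p}\omega_j^{1/2}e_j,
\]
which has the required sum. By \eqref{nonres}, \eqref{y} and H\"older's inequality,
\[
\nn{Q_{<M_1}H}_1\lesssim\Gamma\,(\omega_{(2)}/\omega_{(1)})^{1/q}\omega_j^{1/2}e_{(1)}e_{(2)}e_j .
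\]
Altogether $\Gamma\lesssim1+(\ee^2\Gamma)^{1/p}$, so $\Gamma\lesssim1$.
\end{proof}

\begin{lemma}\label{l:prim}
Let $Z=\sum_{\lambda_j\ll\lambda_k}Y_j\bar y_j^{h_j}$, where $Y_j$ is a low sum for $j$. Then $Z=(\partial_t+v_k\partial_x)\Phi+R$, where
\[
\|\Phi\|_\infty+\nn R_1\lesssim\ee^2,\qquad\lambda_k^\beta\nn{\partial_x\Phi}_1\lesssim K_1\ee^2.
\]
If $\gamma<-2$, then also $\omega_k\nn\Phi_1\lesssim\ee^2$.
\end{lemma}

\begin{proof}
Consider one product $y_i\bar y_j$, omitting translations. Apply $Q_{<M}$ to both factors, with $M$ a small multiple of $\omega_i+\omega_j$, and put the error in $R$. By Lemma~\ref{l:mod} and \eqref{y}, it is $O((\lambda_i/\lambda_j)^{|\gamma+2|/q}e_ie_j)$ in $\nn\cdot_1$.

By \eqref{gap}, $|\int_\xi^{\xi'}(a'-v_k)|\gtrsim\omega_i+\omega_j$ for $\xi\in I_i$, $\xi'\in I_j$. So we can invert $\partial_t+v_k\partial_x$ on the truncated product, and obtain $\Phi_{ij}=M^{-1}\cL(y_i,y_j)$. This is $O((\lambda_i/\lambda_j)^{|\gamma+2|/2}e_ie_j)$ in $L^\infty$. Schur's test gives the first bound.

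If $\gamma<-2$, the other two follow by summing $\nn{\Phi_{ij}}_1\lesssim e_ie_j/\omega_i$. If $\gamma>-2$, we take $M\approx\omega_j$ independent of $i$ and sum in $i$ using (B5). This gives $\lambda_k^\beta\nn{\partial_x\Phi}_1\lesssim K_1\ee\sum_j(\lambda_j/\lambda_k)^{|\beta|}e_j$.
\end{proof}

\emph{Step 3: the gauge.} Use unit coordinates. The potential $V$ and its $\xi$ derivatives are averages of sums $Z,\bar Z$. So $V=\partial_t\Phi+R$, where $\Phi(t,x,\xi)$, $R(t,x,\xi)$ and their $\xi$ derivatives obey the bounds of Lemma~\ref{l:prim}. By Sobolev embedding, suprema in $\xi$ may be taken inside the norms. Set
\[
E=\exp\big(i\Phi(t,x,\xi)-i\overline{\Phi(t,x,\eta)}\big)=1+O(\ee^2).
\]
Proposition~\ref{p:flux} is linear in $m$ and holds pointwise, so we may replace $m$ by $mE$ and apply Leibniz's rule. In the new quadratic terms of $G_m$, $\partial_tE$ cancels $V$. What is left contains $R$, or $\partial_x\Phi$, or a commutator as in Step 1. Hence it is $O(\ee^2e_k^2)$ in $L^1$.

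The new quartic terms are bounded in the same way, except for those of the form $\cL(V,U,U,U,U)$. If $\gamma>-2$ these are summable, since
\[
\|y_i\|_\infty\|y_jU\|_2\|U\|_6^3\lesssim(\omega_i/\omega_k)^{1/2}\ee^2e_k^3 .
\]
If $\gamma<-2$ we use instead the quartic corrections $b_mE(\xi_1,\xi_2)E(\xi_3,\xi_4)$ and $r_m$. Then $V$ cancels in the quartic terms too. The cost is $|\Phi|\,\cL(|U|^4)$, which is controlled by $\nn\Phi_1$.

In both cases we recover \eqref{df} with $\|G_m\|_1\lesssim\ee e_k^2$, and with symbols changed by $O(\ee^2)$. In the proof of Proposition~\ref{p:core} this change is absorbed directly by (B1), (B2) and (B4), except in \eqref{near}. There we write
\[
W(p_{12}-p_{34})=(\xi_1-\xi_4)(\xi_2-\xi_3)+\Delta g,
\]
with $g$ regular. The first term gives an error $O(\ee^2e_k^4)$ by (B3). So does the second, after an integration by parts which produces $\partial_x\Phi$. Thus (B1)--(B4) improve.

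\smallskip
\emph{Step 4: improving (B5).} We have $|Y|^2=Z+\bar Z$ plus terms with comparable frequencies, and the latter are $O(\ee^2)$ in $\nn\cdot_1$. Take $\Phi$ from Lemma~\ref{l:prim} for this $Z$, and $\rho,J,G$ from Step 3 with $m=1$. Then
\[
\iint\rho\,\partial_t\Phi=\Big[\int\rho\,\Phi\,dx\Big]_0^T-\iint(\Phi G+J\partial_x\Phi)=O(K_1\ee^2e_k^2).
\]
Since $|\rho-|u_k|^2|\lesssim\ee^2\cL(|U|^2)$, it follows that $\|Yu_k\|_2^2\lesssim(K_1+K_1^2\ee^2)\ee^2e_k^2$. This improves (B5), and completes the proofs of Theorems~\ref{t:boot} and~\ref{t:main}. \qed

\subsection{Proof of Theorem~\ref{t:false}}
Let $a$ satisfy (A) with $\gamma=-2$, and $a(\xi)=-\log\xi$ for $\xi\ge1$. Let $\ell_j=\ell(\xi_j)$, where $\ell$ is smooth and equals $\log|\xi|$ for $|\xi|\ge2$. Take
\[
c=\varphi(\ell_1-\ell_2)\varphi(\ell_3-\ell_2)+\tanh(\ell_1-\ell_2)\,\chi(\ell_3-\ell_1-\ell_2),
\]
where $\chi$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. This real symbol satisfies (H1) with $\delta=0$, and equals $1$ on the diagonal.

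Write $u=\int e^{ix\xi}\hat u\,d\xi$. Let $y$ and $Y$ be the free waves whose data have Fourier transform $\epsilon n^{-1/2}\xi^{-1}$ on $[e^{2n},e^{3n}]$ and $[e^{7n},e^{8n}]$ respectively. The data $u(0)=y(0)+Y(0)$ is in $H^\infty$ and has $H^{1/2}$ norm $\approx\epsilon$. Put
\[
V(t)=\frac{\epsilon^2}n\iint_{[0,n]^2}\tanh(r-r')e^{it(r-r')}dr\,dr',\qquad H(t)=\exp\Big(-i\int_0^tV\Big).
\]

Fix $R$ and consider times $t\le R/n$, for which $|H|\le e^R$. The form $C$ is bounded in the norm $\|\hat u\|_{L^1}$. In this norm $y+HY$ has size $O_R(n^{1/2})$, and it solves \eqref{eq} with error $O_R(n^{-1/2})$. Indeed, the first part of $c$ couples only comparable frequencies. The second gives $VHY$, up to frequency shifts of size at most $e^{3n}$, whose effect is exponentially small. By Gronwall's inequality, $u-y-HY$ tends to zero in this norm as $n\to\infty$.

Cauchy-Schwarz on $[e^{7n},e^{8n}]$ now gives $\|u(R/n)\|_{H^{1/2}}\gtrsim\epsilon|H(R/n)|-o(1)$. On the other hand,
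\[
\lim_{n\to\infty}\log|H(R/n)|=2\epsilon^2\int_0^1(1-r)\frac{1-\cos Rr}r\,dr,
\]
which is unbounded in $R$. Since $s_c=\frac12$, this contradicts \eqref{m1}. \qed

\end{document}
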